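\documentclass{amsart}
\usepackage{amssymb}
\usepackage[mathcal]{euscript}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\Gs}{\mathbf{G}}
\newcommand{\Ms}{\mathbf{M}}
\newcommand{\Ns}{\mathbf{N}}
\newcommand{\Ts}{\mathbf{T}}
\newcommand{\Zs}{\mathbf{Z}}
\newcommand{\Rs}{\mathbf{R}}
\newcommand{\bmu}{\boldsymbol{\mu}}
\newcommand{\veps}{\varepsilon}
\newcommand{\sep}{\mathrm{sep}}
\newcommand{\Fs}{\FF_{\mathrm{sep}}}
\newcommand{\Hc}{\mathrm{H}}
\newcommand{\TC}{\mathfrak{TC}}
\newcommand{\frso}{\mathfrak{so}}
\DeclareMathOperator{\chr}{char}
\DeclareMathOperator{\AAut}{\mathbf{Aut}}
\DeclareMathOperator{\Aut}{Aut}
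\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\Trd}{Trd}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Gradings on the simple Lie algebras of type $D_4$ over arbitrary fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 17B70; Secondary 17B25, 17C40, 17A75, 20G15}
\keywords{Graded algebra, triality, twisted composition, Albert algebra, Tits construction}

\begin{abstract}
Over any field of characteristic not $2$, we classify the Type~III gradings on the simple Lie algebras of type $D_4$, both up to isomorphism and, for fine gradings, up to equivalence, and we determine which algebras carry them. We also describe the only other nontrivial gradings without a matrix model, namely those of Type~I on algebras of trialitarian type.
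\end{abstract}

\maketitle

\section{Introduction}

A \emph{grading} on an algebra $\cU$ by an abelian group $G$ is a decomposition $\cU=\bigoplus_{g\in G}\cU_g$ with $\cU_g\cU_h\subset\cU_{gh}$. Its \emph{support} consists of the $g$ with $\cU_g\ne0$. Two $G$-gradings are \emph{isomorphic} if some algebra isomorphism preserves degrees, and two gradings are \emph{equivalent} if some algebra isomorphism maps components onto components. A grading without proper refinements is \emph{fine}. Throughout, algebras are finite-dimensional over a field $\FF$ with $\chr\FF\ne2$.

Gradings on the classical simple Lie algebras are known over algebraically closed fields \cite{EKmon,EK15} and over real closed fields \cite{BKR,EK18,EKR}. In \cite{EK18}, Elduque and Kochetov settled type $G_2$ over every field of characteristic not $2$ or $3$, and type $D_4$ over real closed fields. Here we study type $D_4$ over an arbitrary field.

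A Lie algebra $\cL$ of type $D_4$, that is, a form of $\frso_8$, determines a cubic \'etale algebra $\LL$ and an exact sequence of smooth group schemes
\begin{equation}\label{eq:exact}
\mathbf{1}\to\Gs\to\AAut(\cL)\to\AAut(\LL)\to\mathbf{1},
\end{equation}
where $\Gs$ is adjoint of type $D_4$ \cite[\S45]{KMRT}. We say that $\cL$ is \emph{of trialitarian type} if $\LL$ is a field. A $G$-grading on $\cL$ amounts to a homomorphism $\eta\colon G^D\to\AAut(\cL)$, where $G^D$ is the diagonalizable group scheme with character group $G$. Following \cite{EK15,EK18}, the grading has \emph{Type I, II} or \emph{III} if the image of $G^D$ in $\AAut(\LL)$ has order $1$, $2$ or $3$. The support of the induced grading on $\LL$ is the \emph{distinguished subgroup} $H$. As $\AAut(\LL)$ is \'etale, Type~III does not occur in characteristic $3$.

The main result of \cite{EK18} is that, over a real closed field, every Type~III grading comes from a graded Cayley algebra. Its proof lifts the grading to a twisted composition and then finds a homogeneous idempotent there. Both steps use that the field is real closed. It turns out that the lifting is always possible, whereas the idempotent may fail to exist, and in that case a central simple algebra of degree $3$ takes the place of the Cayley algebra. Our results are as follows.

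\begin{itemize}
\item Theorem~\ref{th:main}, the main result, classifies the Type~III gradings up to isomorphism, for every $\FF$ and every $G$. There are four families, with explicit complete invariants.
\item Theorem~\ref{th:fine} classifies the fine Type~III gradings up to equivalence. If $\FF$ has no primitive cube root of unity but has a cyclic cubic extension, there is a family with universal group $\ZZ_3^2$. It has no counterpart over algebraically closed or real closed fields.
\item Theorem~\ref{th:exist} determines the Lie algebras that admit a Type~III grading.
\item Theorems~\ref{th:even} and~\ref{th:odd} describe all nontrivial Type~I gradings on algebras of trialitarian type. These algebras do not exist over the fields considered in \cite{EK15,EK18}.
\end{itemize}

Every other nontrivial grading comes from an associative algebra of degree $8$ with involution. For those we only record the reduction, as is done in \cite[\S4]{EK18}. Theorem~\ref{th:even} is likewise a reduction, to graded quaternion algebras and quadratic spaces. We do not classify the ungraded Lie algebras of type $D_4$.

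If $\FF$ contains a primitive cube root of unity, a Type~III grading by $\ZZ_3$ is an outer automorphism of order $3$. That case of Theorem~\ref{th:main} is due to Chernousov, Knus and Tignol \cite{CKT} and to Knus and Tignol \cite{KT}. The use of idempotents and the case division in Section~\ref{s:III} come from \cite{EK15,EK18}. The gradings on algebras of degree $3$ that appear there are close to Elduque's gradings on Okubo algebras \cite{E09}.

Section~\ref{s:prelim} collects background. Section~\ref{s:I} deals with Types I and II and is independent of the later sections. Section~\ref{s:lift} lifts Type~III gradings to twisted compositions, and Section~\ref{s:III} classifies them. Section~\ref{s:Lie} identifies the underlying Lie algebras.

\section{Preliminaries}\label{s:prelim}

\subsection{Gradings and descent}

The subscript $\sep$ denotes extension of scalars to a separable closure $\Fs$, and a \emph{form} of an object $X$ is an object isomorphic to $X$ over $\Fs$. A $G$-grading on $X$ is a homomorphism $G^D\to\AAut(X)$, and its centralizer is the automorphism group scheme of the graded object. Hence an isomorphism $\AAut(X)\simeq\AAut(Y)$ gives, by twisting, an equivalence between the groupoids of forms of $X$ and of $Y$, and also between those of $G$-graded forms. We call this \emph{transfer}.

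Fine gradings correspond to the maximal diagonalizable subgroupschemes $G^D\subset\AAut(X)$, and $G$ is then the universal group. Two fine gradings are equivalent precisely when they become isomorphic under some identification of their universal groups \cite[Chapter~1]{EKmon}.

\subsection{Cayley algebras and algebras of degree $3$}\label{ss:cayley}

A \emph{triple} will mean an element $\gamma=(g_1,g_2,g_3)\in G^3$ with $g_1g_2g_3=e$. We write $\gamma\sim\gamma'$ if $\gamma'$ is a permutation of $\gamma$ or of $\gamma^{-1}$. The split Cayley algebra has a Peirce decomposition $\cC_s=\FF E_1\oplus\FF E_2\oplus U\oplus U'$. Let $\cC(\gamma)$ be $\cC_s$ graded so that the $E_i$ have degree $e$, a basis of $U$ has degrees $g_i$, and the dual basis of $U'$ has degrees $g_i^{-1}$.

By \cite[Theorem 10 and Corollary 11]{EK18}, a graded Cayley algebra $\cC$ with norm $n$ is of one of two kinds. If $\cC_e$ has zero divisors, then $\cC\simeq\cC(\gamma)$, with $\gamma$ unique up to $\sim$. Otherwise the support is an elementary $2$-group $T$, and the graded algebra is determined by $\cC_e$, $T$ and the homomorphism $T\to\FF^\times/n(\cC_e^\times)$ given by the norm. Every grading is induced by a homomorphism either from the Cartan $\ZZ^2$-grading or from a $\ZZ_2^3$-grading with one-dimensional components.

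\begin{lemma}\label{lm:cyclic}
Let $A$ be a central simple algebra of degree $3$, graded by a group $\langle k\rangle$ of order $3$ with three-dimensional components. If $\MM=A_e$ is a field, then $A$ is a cyclic algebra
\[
(\MM,\sigma,b)=\MM\oplus\MM z\oplus\MM z^2,\qquad \deg z=k,\quad zm=\sigma(m)z,\quad z^3=b\in\FF^\times.
\]
The isomorphism class of $(\MM,\sigma)$ and the coset $bN_{\MM/\FF}(\MM^\times)$ are complete invariants of the graded algebra.
\end{lemma}

\begin{proof}
The trace form pairs $A_k$ with $A_{k^{-1}}$. So for $0\ne z\in A_k$ the ideal $zA_{k^{-1}}$ of $\MM$ is nonzero, and $z$ is invertible. It normalizes $\MM$, and acts nontrivially because $\MM$ is its own centralizer. The element $z^3\in\MM$ commutes with $z$, so it lies in $\FF$. Replacing $z$ by $mz$ multiplies $b$ by $N_{\MM/\FF}(m)$.
\end{proof}

\subsection{Twisted compositions}\label{ss:twisted}

We refer to \cite[\S\S36, 38, 44, 45]{KMRT} and \cite[\S2]{EK18} for this material. A \emph{twisted composition} $V$, always of rank $8$ here, is a free module over a cubic \'etale algebra $\LL$ with a nonsingular quadratic form $Q\colon V\to\LL$ and a quadratic map $\beta\colon V\to V$ such that
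\[
\beta(\ell v)=\ell^\sharp\beta(v),\qquad Q(\beta(v))=Q(v)^\sharp,\qquad N_V(v):=b_Q(v,\beta(v))\in\FF.
\]
Here $\ell^\sharp$ is the adjoint and $b_Q$ is the polar form. We write $\beta(v,w)$ for the polarization of $\beta$. All twisted compositions are isomorphic over $\Fs$. Each automorphism $\rho$ of order $3$ of $\LL_\sep$ determines a unique \emph{cyclic composition} product $*$ on $V_\sep$ with $v*v=\beta(v)$. It is $\rho$-semilinear in the first variable and $\rho^2$-semilinear in the second, and
\begin{equation}\label{eq:flex}
(v*w)*v=\rho^2(Q(v))w,\qquad v*(w*v)=\rho(Q(v))w.
\end{equation}
Replacing $\rho$ by $\rho^{-1}$ gives the opposite product.

The Lie algebra $\cL(V)=\Der_\LL(V,\beta,Q)$ has type $D_4$ and cubic algebra $\LL$. There is an exact sequence
\begin{equation}\label{eq:Ad}
\mathbf 1\to\Ns\to\AAut(V,\LL)\xrightarrow{\Ad}\AAut(\cL(V))\to\mathbf 1,
\end{equation}
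in which $\Ns_\sep$ is a Klein four-group whose nontrivial elements are permuted naturally by $\Aut(\LL_\sep)\simeq S_3$.

The space $J(V)=\LL\oplus V$ is an Albert algebra, with
\begin{equation}\label{eq:J}
\begin{split}
(\ell,v)^\sharp&=\bigl(\ell^\sharp-Q(v),\beta(v)-\ell v\bigr),\\
N(\ell,v)&=N_{\LL/\FF}(\ell)+N_V(v)-T_{\LL/\FF}(\ell Q(v)),
\end{split}
\end{equation}
and $\cL(V)$ consists of the derivations of $J(V)$ that annihilate $\LL$.

Finally, let $\chr\FF\ne3$. A nonzero symmetric composition algebra over $\Fs$ is either a para-Hurwitz algebra, with product $x\bullet y=\bar x\bar y$, or the eight-dimensional Okubo algebra \cite[Theorem 34.37]{KMRT}. In a para-Hurwitz algebra of dimension other than $2$, the para-unit is unique and spans the commutative center.

\section{Gradings of Types I and II}\label{s:I}

\subsection{Matrix gradings}

Suppose that a grading on $\cL$ fixes an idempotent $\veps\in\LL$ with $\veps\LL=\FF\veps$. Then $\cL$ is the algebra of skew elements in a central simple algebra $(A,\sigma)$ of degree $8$ with orthogonal involution, and the stabilizer of $\veps$ in $\AAut(\cL)$ is $\AAut(A,\sigma)$. Thus graded pairs $(\cL,\veps)$ are equivalent to graded pairs $(A,\sigma)$, whose structure is studied in \cite{EKR}.

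A Type~II grading fixes exactly one such $\veps$, since it acts on $\LL_\sep$ by a transposition defined over $\FF$. A Type~I grading fixes one or three of them, unless $\LL$ is a field. It remains to consider Type~I gradings on algebras of trialitarian type. There are two cases, according to whether or not the group generated by the support has a quotient of order $2$.

\subsection{Groups with a quotient of order $2$}

\begin{df}
A \emph{quartic datum} consists of a quaternion algebra $\cQ$ over a quartic \'etale algebra $\BB$, an $\FF$-space $P$ with a nondegenerate symmetric bilinear form $b$, and an isomorphism of algebras with involution from the norm algebra (corestriction) $N_{\BB/\FF}(\cQ)$ onto $\End(P)$.
\end{df}

Over $\Fs$ there is just one datum: $\cQ=\prod_{i=1}^4\End(U_i)$ with $\dim U_i=2$, $P=\bigotimes U_i$, and $b$ is a product of symplectic forms. The Lie algebra $\cQ^0$ of trace zero elements acts on $P$. We define a bracket on $\cL(\cQ,P,b)=\cQ^0\oplus P$ by $[x,p]=xp$ and by requiring that $[p,q]\in\cQ^0$ satisfy
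\begin{equation}\label{eq:bracket}
T_{\BB/\FF}\Trd\bigl(x[p,q]\bigr)=b(xp,q)\qquad\text{for all }x\in\cQ^0.
\end{equation}
Over $\Fs$ this is the classical $\ZZ_2$-grading of $\frso\bigl((U_1\otimes U_2)\perp(U_3\otimes U_4)\bigr)$, and \eqref{eq:bracket} expresses the invariance of a multiple of its trace form. So $\cL(\cQ,P,b)$ has type $D_4$. Its three eight-dimensional modules correspond to the three ways of pairing the $U_i$, so $\LL$ is the cubic resolvent of $\BB$. Quartic algebras were used to construct Lie algebras of type $D_4$ by Allison \cite{All}.

\begin{theorem}\label{th:even}
Fix a surjective homomorphism $\chi\colon G\to\{\pm1\}$. The construction $\cL(\cQ,P,b)$ is an equivalence between the following groupoids:
\begin{itemize}
\item $G$-graded quartic data such that $\BB$ is trivially graded, its cubic resolvent is a field, $\chi=1$ on the support of $\cQ$, and $\chi=-1$ on the support of $P$;
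\item Lie algebras of trialitarian type with a Type~I $G$-grading on whose support $\chi$ is nontrivial.
\end{itemize}
\end{theorem}

\begin{proof}
Take $\cL$ in the second groupoid. The element $t=\eta(\chi)\in\Gs(\FF)$ has order $2$, so it lies in a maximal $\FF$-torus. Write $t=\lambda(-1)$, where $\lambda$ is in the coweight lattice $X$ and is determined modulo $2X$. The Galois group fixes the class of $\lambda$ modulo the coroot lattice. It permutes the three nonzero classes transitively, because $\LL$ is a field. Hence $\lambda$ is in the coroot lattice. In standard coordinates, the nonzero classes of that lattice modulo $2X$ are represented by $(1,1,0,0)$, $(1,0,1,0)$ and $(1,0,0,1)$. So $t$ defines a form of the $\ZZ_2$-grading described above.

The automorphism group scheme of a datum maps isomorphically onto that of the $\ZZ_2$-graded algebra $\cQ^0\oplus P$. Indeed, an automorphism of the latter, over any commutative $\FF$-algebra, restricts to $\cQ^0$. It extends uniquely to $\cQ$, because $\AAut(\cQ)$ and $\AAut(\cQ^0)$ both become $\mathbf{PGL}_2^4\rtimes\mathbf S_4$ over $\Fs$. It respects the action of $N_{\BB/\FF}(\cQ)$, which is generated by $\cQ^0$. It preserves $b$ by \eqref{eq:bracket}, since $\cQ^0P=P$.

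By transfer, $\cL$ comes from a $G$-graded datum satisfying the conditions on $\chi$, and graded isomorphisms correspond. The grading has Type~I if and only if $G^D$ maps into the kernel of $\AAut(\BB)\to\AAut(\LL)$. This kernel is a form of the Klein four-group with no nontrivial rational point, so it has no nontrivial diagonalizable subgroupscheme. Thus Type~I means that $\BB$ is trivially graded.
\end{proof}

\subsection{Groups of odd order}

Let $G\ne\{e\}$ be finite of odd order. Let $\cL$ be of trialitarian type, with a Type~I grading whose support generates $G$, and let $\Ms$ be the centralizer of $G^D$ in $\Gs$.

Over $\Fs$, the subgroupscheme $G^D$ lifts uniquely to $\mathbf{SO}_8$, and so grades an eight-dimensional quadratic space $Y$. There are no nontrivial homomorphisms $G^D\to\bmu_2$, so $\Ms_\sep$ is the image of $\mathbf{SO}(Y_e)\times\prod\mathbf{GL}(Y_g)$, with one factor for each pair $\{g,g^{-1}\}$, $g\ne e$. Hence $\Ms$ is connected reductive of rank $4$. A maximal $\FF$-torus $\Ts$ of $\Ms$ is its own centralizer in $\Gs$, so it contains $G^D$. The grading on $\cL_\sep$ is therefore given by a Galois-invariant surjection $\phi\colon\Lambda\to G$ from the root lattice of $\Ts$.

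Let $\alpha_1,\dots,\alpha_4$ be simple roots, with $\alpha_2$ at the central node, and let $\alpha_0$ be the lowest root. The automorphism group of the root system is $\cW\rtimes S_3$, where $\cW$ is the Weyl group. A Sylow $3$-subgroup, isomorphic to $\ZZ_3^2$, is generated by the diagram automorphism $\theta$ of order $3$ and a rotation of the plane $\langle\alpha_0,\alpha_2\rangle$ fixed by $\theta$. As $\LL$ is a field, some Galois automorphism acts as an element $w\notin\cW$ of order $3$. For a suitable choice of simple roots, either $w=\theta^{\pm1}$ or $w$ fixes no nonzero vector.

\medskip\noindent$\boxed{w=\theta^{\pm1}}$
Define a triple $\gamma$ by $g_1=\phi(\alpha_1+\alpha_2)$ and $g_2=\phi(\alpha_1)=\phi(\alpha_3)=\phi(\alpha_4)$. The roots have degrees $g_i^{\pm1}$, three times each, and $g_ig_j^{-1}$ for $i\ne j$. Let $\cL_\gamma$ be the split Lie algebra with this grading. Its graded automorphism group scheme is $\Zs=\Ms_\gamma\rtimes\mathbf S_3$, where $\Ms_\gamma$ is the split version of $\Ms$.

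The centralizer of $S_3$ in $\cW$ is the Weyl group of $G_2$, and it realizes the relation $\sim$. Conversely, all three eight-dimensional modules have degrees $e,e,g_1^{\pm1},g_2^{\pm1},g_3^{\pm1}$. This multiset determines $\gamma$ up to $\sim$: if inverting a single entry of a triple gives a triple, then that entry is $e$.

\medskip\noindent$\boxed{w\text{ without fixed vectors}}$
Now $1+w+w^2=0$ and $\Lambda/(w-1)\Lambda\simeq\ZZ_3^2$. With roots of square length $2$, the square lengths in $(w-1)\Lambda$ are multiples of $6$. So no root lies in the zero class, and distinct roots in one class have inner product $-1$. A class thus contains at most three roots, and the eight nonzero classes correspond to the eight $w$-orbits of roots.

If $|G|=3$, the roots of degree $e$ form a system of type $A_2$, which we may take to be spanned by $\alpha_0$ and $\alpha_2$. Then $\phi(\alpha_1),\phi(\alpha_3),\phi(\alpha_4)$ are nontrivial with product $e$, hence equal, and $\cL$ is a form of $\cL_{(g,g,g)}$. Otherwise $G\simeq\ZZ_3^2$, and $\Ms=\Ts$ is anisotropic.

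\begin{df}
A \emph{cubic datum} $(A,\LL,P,\tau)$ consists of a central simple algebra $A$ of degree $3$, a cubic \'etale algebra $\LL$, an $(A\otimes\LL)$-module $P$ that is free of rank $3$ over $\LL$, and a nonzero alternating trilinear form $\tau$ on $P$. We require that, in all scalar extensions, $x\otimes\ell$ multiply $\tau$ by $\Nrd(x)N_{\LL/\FF}(\ell)$.
\end{df}

Over $\Fs$ we have $P=U\otimes\Fs^3$ with $\dim U=3$, and $\tau$ is a multiple of the tensor product of the determinant on $U$ and the permanent on $\Fs^3$. So, given $(A,\LL,P)$, the form $\tau$ exists and is unique up to a scalar. The automorphism group scheme of the split datum is
\[
\{x\otimes\ell\mid\det(x)N_{\LL/\FF}(\ell)=1\}\rtimes\mathbf S_3.
\]
It is smooth of dimension $10$ and has six components.

\begin{lemma}\label{lm:cubic}
For $g$ of order $3$, the forms of the graded algebra $\cL=\cL_{(g,g,g)}$ are equivalent, by transfer, to cubic data, with $P=\cL_g$.
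\end{lemma}

\begin{proof}
The derived group of $\Ms_\gamma$ is $\mathbf{SL}(U)$, with roots spanned by $\alpha_0$ and $\alpha_2$. The space $P=\cL_g$ is the sum of three copies of $U$, containing the root vectors of $\alpha_1,\alpha_3,\alpha_4$. They are distinguished by the center of $\Ms_\gamma$ and permuted by $S_3$. This gives $A=\End(U)$ and $\LL=\FF^3$.

Let $\kappa$ be the invariant form on $\cL$ with $\kappa(x,x)=2$ for coroots $x$, and put $\tau(p,q,r)=\kappa([p,q],r)$. This form is nonzero, alternating and invariant under $\Zs$. Three roots of $P$ with sum zero belong to different copies of $U$, so $\tau$ has the required shape.

The homomorphism from $\Zs$ to the automorphism group scheme of the datum has trivial kernel, because $\cL_{g^{-1}}$ is dual to $P$ and these two spaces generate $\cL$. Both groups are smooth of dimension $10$ with component group $S_3$, so it is an isomorphism.
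\end{proof}

\begin{theorem}\label{th:odd}
Let $G\ne\{e\}$ be finite of odd order. Consider the Lie algebras of trialitarian type with a Type~I grading whose support generates $G$. They are classified up to isomorphism by the following mutually exclusive families of parameters, in which $\LL$ runs over the separable cubic field extensions of $\FF$.
\begin{enumerate}
\item[(a)] The field $\LL$, and the $\sim$-class of a triple that generates $G$ and whose entries are nontrivial and not all equal.
\item[(b)] If $G$ is cyclic: a pair of generators $\{g,g^{-1}\}$, and a quaternion algebra $\cQ$ over $\LL$, up to $\FF$-isomorphism, such that $N_{\LL/\FF}(\cQ)$ is split.
\item[(c)] If $|G|=3$, with a fixed generator: the field $\LL$, a central simple algebra $A$ of degree $3$ split by $\LL$, and an element of a principal homogeneous set under $\FF^\times/\Nrd(A^\times)$.
\item[(d)] If $G\simeq\ZZ_3^2$, with a fixed basis $(g,k)$: a graded cyclic algebra $(\LL,\sigma,b)$ as in Lemma~\ref{lm:cyclic}, and an element of a principal homogeneous set under $\FF^\times/N_{\LL/\FF}(\LL^\times)$.
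\end{enumerate}
\end{theorem}

\begin{proof}
First consider forms of $\cL_\gamma$ with $\gamma$ as in (a), or with $\gamma=(e,g,g^{-1})$. After replacing $\gamma$ within its class, the positive roots of degree $e$ form one of the sets $\emptyset$, $\{\alpha_2\}$ and $\{\alpha_1,\alpha_3,\alpha_4\}$. The last occurs exactly for $\gamma\sim(e,g,g^{-1})$. The center $\Rs$ of the Levi subgroup $\Ms_\gamma$ is a torus with the remaining simple roots as coordinates, and $\Zs/\Rs$ is respectively
\[
\mathbf S_3,\qquad\mathbf{PGL}_2\times\mathbf S_3,\qquad\mathbf{PGL}_2^3\rtimes\mathbf S_3.
\]
All the twists of $\Rs$ are quasi-trivial, so $\Hc^1(\FF,\Zs)\to\Hc^1(\FF,\Zs/\Rs)$ is injective by Hilbert's Theorem 90.

In the first case a form is thus determined by $\LL$. In the second it is determined by $\LL$ and a quaternion algebra over $\FF$. The root vectors of $\alpha_i$ and $\alpha_i+\alpha_2$, $i=1,3,4$, then give a module of $\LL$-dimension $2$ for that algebra. So it is split by $\LL$, and hence split. In both cases every $\LL$ occurs, by twisting with $S_3$. This gives (a).

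In the third case, the roots with coefficient $1$ at $\alpha_2$ span the tensor product of the three two-dimensional modules, and $\Rs$ acts on it faithfully by scalars. The obstruction to lifting the class of $\cQ$ to $\Zs$ is therefore the Brauer class of $N_{\LL/\FF}(\cQ)$. This gives (b); compare \cite{Gar}.

For $\gamma=(g,g,g)$, apply Lemma~\ref{lm:cubic}. We have $P\simeq A$ as a left $A$-module, and $\LL$ acts on the right through an embedding $\LL\to A$, which is unique up to conjugacy. The automorphisms of $(A,\LL,P)$ are the maps $p\mapsto xpy$ with $y$ normalizing $\LL$. They multiply $\tau$ by $\pm\Nrd(xy)$. As $-1=\Nrd(-1)$, this gives (c).

It remains to treat $G=\langle g\rangle\times\langle k\rangle$ with $w$ fixing no nonzero vector. The coarsening by $G/\langle k\rangle$ is as in (c). So we obtain a graded cubic datum in which $\LL$ is trivially graded, $A$ is supported on $\langle k\rangle$, $P$ is supported on $g\langle k\rangle$, and all components of $A$ and $P$ have dimension $3$. The algebra $A_e$ is \'etale. It is a field, because $w$ permutes the roots of degree $k$ cyclically. It acts on the $\LL$-line $P_g$, so $A_e\simeq\LL$. By Lemma~\ref{lm:cyclic}, $A=(\LL,\sigma,b)$, and $P$ is $A$ with degrees shifted by $g$.

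Conversely, take such $A$ and $P$, and any $\tau$. A point $\chi$ of $G^D$ acts on $P$, locally, by $p\mapsto\chi(g)ypy^{-1}$ with $y$ in a scalar extension of $\LL$, and this fixes $\tau$. So we have a graded datum. The corresponding group $\Ms$ is isogenous to the square of the norm one torus of $\LL$, hence anisotropic. In (a), on the other hand, $\Ms$ contains a nontrivial split torus, so the two families are disjoint. Finally, the graded automorphisms of $(A,\LL,P)$ are the maps $p\mapsto xpy$ with $x,y$ homogeneous and $xy\in\LL^\times$. They multiply $\tau$ by exactly the norms from $\LL^\times$. This gives (d).
\end{proof}

\section{Lifting Type III gradings from $\cL(V)$ to $V$}\label{s:lift}

From now on $\chr\FF\ne2,3$, and $\omega\in\Fs$ is a primitive cube root of unity. A grading on a twisted composition has Type~III if the induced grading on $\LL$ has support of order $3$. The next result is proved in \cite{EK15} for algebraically closed fields and in \cite[\S5]{EK18} for real closed fields.

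\begin{theorem}\label{th:lift}
The functor $V\mapsto\cL(V)$ is an equivalence from the groupoid of twisted compositions with a Type~III $G$-grading to the groupoid of Lie algebras of type $D_4$ with a Type~III $G$-grading.
\end{theorem}

\begin{proof}
Suppose first that $\FF=\Fs$, so that every Lie algebra of type $D_4$ is isomorphic to $\cL(V)$. Let $\eta\colon G^D\to\AAut(\cL(V))$ be of Type~III. The roots of unity of $3$-power order form a divisible group, so some character $\chi\colon G\to\FF^\times$ is nontrivial on $H$. Put $c=\eta(\chi)$, and let $s\in\Aut(V,\LL)$ be a preimage of $c$ in \eqref{eq:Ad}. Conjugation by $s$ is an automorphism $r$ of order $3$ of $\Ns$. Hence $z\mapsto z\,r(z)^{-1}$ is an automorphism of $\Ns$.

We claim that $\Ad$ maps the centralizer of $s$ isomorphically onto the centralizer of $c$. Let $x$ be a point of $\AAut(V,\LL)$, over any commutative $\FF$-algebra, such that $\Ad(x)$ commutes with $c$. Then $sxs^{-1}=z_0x$ with $z_0$ in $\Ns$. For $z$ in $\Ns$, the element $zx$ commutes with $s$ if and only if $z\,r(z)^{-1}=z_0$. This equation has exactly one solution. Since $\Ad$ is a quotient map, the claim follows. In particular, $\eta$ lifts to $\AAut(V,\LL)$.

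Let $\eta'$ and $\eta''$ be two lifts. Since $zsz^{-1}=z\,r(z)^{-1}s$, exactly one $z\in\Ns(\FF)$ conjugates $\eta'(\chi)$ to $\eta''(\chi)$. Then $z\eta'z^{-1}$ and $\eta''$ both take values in the centralizer of $\eta''(\chi)$, so they coincide by the claim. Consequently, a graded isomorphism $\cL(V)\to\cL(V')$ has exactly one graded preimage $V\to V'$.

Now let $\FF$ be arbitrary. The unique preimage over $\Fs$ of a graded isomorphism defined over $\FF$ is Galois-invariant, so the functor is fully faithful. Given a graded $\cL$, choose a finite Galois extension over which $\cL$ becomes isomorphic to $\cL(\tilde V)$ for a graded twisted composition $\tilde V$. The descent datum on $\cL(\tilde V)$ lifts uniquely to $\tilde V$, and the lift satisfies the cocycle condition by uniqueness. It defines the required $V$.
\end{proof}

Applying the theorem to subgroups of $G$, we see that the supports of $V$ and $\cL(V)$ generate the same subgroup.

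\section{Type III gradings on twisted compositions}\label{s:III}

Fix a subgroup $H\subset G$ of order $3$ and a generator $h$ of $H$. Let $V$ have a Type~III grading with distinguished subgroup $H$. Then
\[
\LL=\FF[\xi],\qquad\deg\xi=h,\qquad\xi^3=a\in\FF^\times,
\]
and the graded algebra $\LL$ is determined by $a$ modulo cubes. We use the product $*$ attached to $\rho\colon\xi\mapsto\omega\xi$. It preserves degrees, since the image of $G^D$ in $\AAut(\LL)$ commutes with $\rho$. A Galois automorphism preserves or reverses $*$ according to whether or not it fixes $\omega$.

For a subgroup $K$ with $K\cap H=\{e\}$, put $V_K=\bigoplus_{k\in K}V_k$. On $V_K$ the form $Q$ takes values in $\FF$ and is nondegenerate. Hence $(V_K)_\sep$ is a symmetric composition algebra under $*$, and in particular $\dim V_e\in\{0,1,2,4,8\}$. Conversely, an eight-dimensional symmetric composition algebra $(\cS,\star,n)$ over $\Fs$ makes $\cS\otimes\LL$ a cyclic composition, with $Q$ extending $n$ and
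\begin{equation}\label{eq:star}
(x\xi^i)*(y\xi^j)=\omega^{i-j}(x\star y)\xi^{i+j}.
\end{equation}
If the support of $V$ lies in $KH$, then $V_\sep$ has this form with $\cS=(V_K)_\sep$.

An \emph{idempotent} of $V$ is an element $\veps$ with $\beta(\veps)=\veps$ and $Q(\veps)=1$. For $0\ne\veps\in V_e$, the second condition follows from the first by \eqref{eq:flex}.

\subsection{Cayley gradings}

Let $\cC$ be a $G$-graded Cayley algebra, with space of trace zero elements $\cC^0$. Take $\cS=(\cC_\sep,\bullet)$ in \eqref{eq:star}. The subspace
\[
V(\cC,a)=\bigl(\FF1\oplus(\omega-\omega^2)\cC^0\bigr)\otimes\LL
\]
is the twisted Hurwitz composition $\TC(\overline{\cC},\LL)$ of \cite[\S2.5]{EK18}. We give it the tensor product grading, and write $\cL(\cC,a)$ for its graded Lie algebra.

\begin{lemma}\label{lm:cayley}
Let $\veps\in V_e$ be an idempotent. Then there are a graded Cayley algebra $\cC$, unique up to isomorphism, and a graded isomorphism $V(\cC,a)\to V$ sending $1$ to $\veps$. Moreover, $\veps$ is a para-unit of $(V_e)_\sep$ if and only if $\cC_h=0$, and in that case $(V_e)_\sep$ is the para-Hurwitz algebra of $(\cC_e)_\sep$.
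\end{lemma}

\begin{proof}
Disregarding gradings, a twisted composition with an idempotent is isomorphic to some $(\TC(\overline\cC,\LL),1)$. This is shown in the proof of $(3)\Rightarrow(1)$ in \cite[Theorem 36.24]{KMRT}, which is recalled in \cite[\S6.2]{EK18}.

For split $\LL$, an $\LL$-linear automorphism is a triple of isometries of $\cC$ with $f_1(x\bullet y)=f_2(x)\bullet f_3(y)$. If each $f_i$ fixes $1$, then setting $x=1$ or $y=1$ gives $f_1=f_2=f_3$. So the stabilizer of $1$ is $\AAut(\cC)\times\AAut(\LL)$, and the first assertion follows by transfer.

The identity component of $V(\cC,a)_\sep$ is $(\cC_e\oplus\cC_h\xi^{-1}\oplus\cC_{h^{-1}}\xi)_\sep$, and the norm pairs $\cC_h$ with $\cC_{h^{-1}}$. For $x\in\cC_h$ we have $1*(x\xi^{-1})=-\omega x\xi^{-1}$, whereas a para-unit acts as $-1$ on its orthogonal complement. This proves the rest.
\end{proof}

\subsection{Tits gradings}

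Let $A$ be a $G$-graded central simple algebra of degree $3$. On the space $A^0$ of trace zero elements, put
\[
x\cdot y=xy-\tfrac13\Trd(xy),\qquad n(x)=\tfrac16\Trd(x^2),\qquad x\star y=\frac{\omega\,y\cdot x-\omega^2x\cdot y}{\omega-\omega^2}.
\]
Then $(A^0_\sep,\star,n)$ is the Okubo algebra \cite[\S34.C]{KMRT}. From \eqref{eq:star} we get
\begin{multline}\label{eq:tits}
\beta(x_0+x_1\xi+x_2\xi^2)=(x_0\cdot x_0-a\,x_1\cdot x_2)\\
+(a\,x_2\cdot x_2-x_0\cdot x_1)\xi+(x_1\cdot x_1-x_2\cdot x_0)\xi^2.
\end{multline}
This formula is defined over $\FF$. So $V(A,a)=A^0\otimes\LL$ is a graded twisted composition, and we write $\cL(A,a)$ for its graded Lie algebra. By \eqref{eq:J}, the adjoint on $J(V(A,a))=A\oplus A\xi\oplus A\xi^2$ is
\[
(x_0^\sharp-ax_1x_2)+(ax_2^\sharp-x_0x_1)\xi+(x_1^\sharp-x_2x_0)\xi^2.
\]
In the coordinates $(x_0,x_1,ax_2)$, this is the first Tits construction $J(A,a)$.

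\begin{lemma}\label{lm:tits}
Suppose that $K\cap H=\{e\}$, that the support of $V$ lies in $KH$, and that $(V_K)_\sep$ is the Okubo algebra. Then $V\simeq V(A,a)$ for a $K$-graded central simple algebra $A$ of degree $3$, unique up to isomorphism. The hypothesis on $V_K$ holds whenever $V_e$ has no idempotent.
\end{lemma}

\begin{proof}
Make $A=\FF1\oplus V_K$ a unital algebra by setting
\begin{equation}\label{eq:recover}
xy=b_Q(x,y)1-\beta(x,y\xi)\xi^{-1}\qquad(x,y\in V_K).
\end{equation}
This product preserves degrees and is unchanged when $\xi$ is rescaled. Over $\Fs$, identify $V_K$ with the Okubo algebra of trace zero matrices. Then \eqref{eq:tits} holds, and it shows that \eqref{eq:recover} is the matrix product. Hence $A$ is central simple and $V=V(A,a)$. Uniqueness also follows from \eqref{eq:recover}.

If $(V_K)_\sep$ is para-Cayley, its para-unit spans the commutative center. It is therefore homogeneous and Galois-invariant, so it is an idempotent in $V_e$.
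\end{proof}

\subsection{Classification up to isomorphism}

We go through the possible values of $\dim V_e$.

\medskip\noindent$\boxed{\dim V_e=1,4,8}$
If $(V_e)_\sep$ is para-Hurwitz, its unique para-unit is Galois-invariant and is preserved by graded isomorphisms. By Lemma~\ref{lm:cayley}, $V\simeq V(\cC,a)$ for a unique graded $\cC$ with $\cC_h=0$. Otherwise $(V_e)_\sep$ is the Okubo algebra, and Lemma~\ref{lm:tits} gives $V\simeq V(A,a)$ for a unique trivially graded $A$.

\medskip\noindent$\boxed{\dim V_e=0}$
The Albert algebra $J(V)$ is graded with a one-dimensional identity component. By \cite[Theorem 5.12]{EKmon}, applied over an algebraic closure, its support is a subgroup $T\simeq\ZZ_3^3$ and its components are one-dimensional. Write $T=K\times H$ with $K=\langle k_1,k_2\rangle$. Lemma~\ref{lm:tits} gives $V\simeq V(A,a)$, where the components of $A$ are one-dimensional. They are paired by the trace form, so nonzero homogeneous elements are invertible. Thus $A$ is a symbol algebra
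\[
(b,c)_\zeta=\langle x,y\mid x^3=b,\ y^3=c,\ xy=\zeta yx\rangle,\qquad\deg x=k_1,\quad\deg y=k_2,
\]
where $\zeta\in\FF$ is a primitive cube root of unity. Its invariants as a graded algebra are $\zeta$ and the classes of $b$ and $c$ modulo cubes.

\medskip\noindent$\boxed{\dim V_e=2}$
We first work over $\Fs$, and rescale $\xi$ so that $\xi^3=1$. The algebra $V_e$ is para-Hurwitz, so Lemma~\ref{lm:cayley} gives $V=V(\cC(\gamma),1)$, with all $g_i\notin H$. The nonzero products in the Peirce decomposition of the para-Cayley algebra are
\begin{gather*}
E_1\bullet E_1=E_2,\quad E_2\bullet E_2=E_1,\quad U\bullet U\subset U',\quad U'\bullet U'\subset U,\\
E_2\bullet u=u\bullet E_1=-u,\qquad E_1\bullet u'=u'\bullet E_2=-u',\\
u\bullet u'=-n(u,u')E_1,\qquad u'\bullet u=-n(u,u')E_2,
\end{gather*}
for $u\in U$ and $u'\in U'$. So $V_e$ has exactly three idempotents, $\veps_j=\omega^{-j}E_1+\omega^jE_2$ with $j\in\ZZ_3$, and all of them are para-units. By \eqref{eq:star}, the $\LL$-linear map
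\[
E_1\mapsto\omega^{-1}E_1,\quad E_2\mapsto\omega E_2,\quad u\mapsto u\xi,\quad u'\mapsto u'\xi^{-1}
\]
preserves $*$ and $Q$. It is a graded isomorphism $V(\cC(\gamma h),1)\to V(\cC(\gamma),1)$ sending $1$ to $\veps_1$, where $\gamma h=(g_1h,g_2h,g_3h)$. Hence Lemma~\ref{lm:cayley} attaches $\cC(\gamma h^j)$ to $\veps_j$, as in \cite[\S6.3]{EK18}. The same table gives
\begin{equation}\label{eq:eigen}
U\xi^j=\{v\in V\mid v*(\omega^{-j}E_1)=-v\}.
\end{equation}
We now return to $\FF$.

\smallskip\noindent$\bullet$ Suppose that $V_e$ contains an idempotent. Then $V\simeq V(\cC,a)$ with $\dim\cC_e=2$ and $\cC_h=0$. The elements
\[
\veps_{\pm1}=-\tfrac12\mp\tfrac12(\omega-\omega^2)(E_1-E_2)
\]
lie in $V$ if and only if $\cC_e$ is split. So if $\cC_e$ is a field, the idempotent is unique, and so is $\cC$. If $\cC_e$ is split, then $\cC\simeq\cC(\gamma)$. By the same criterion, the Cayley algebras attached to the other two idempotents also have split identity components. Extending scalars, we see that they are $\cC(\gamma h^{\pm1})$.

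\smallskip\noindent$\bullet$ Suppose that $V_e$ contains no idempotent. Then some Galois automorphism permutes the $\veps_j$ cyclically. Its square does so too, and in addition it fixes $\omega$ and preserves each of the isotropic lines $\Fs E_1$ and $\Fs E_2$. So the square preserves $*$ and sends $E_1$ to $\omega^{\mp1}E_1$. By \eqref{eq:eigen}, it maps $U$ onto $U\xi^{\pm1}$.

Galois automorphisms preserve degrees, so the multiset $\{g_1,g_2,g_3\}$ is stable under multiplication by $h$. It is therefore $\{g,gh,gh^2\}$, with $g^3=e$ and $g\notin H$. Thus the support of $V$ is a subgroup $T\simeq\ZZ_3^2$, and $\dim V_t=3$ for $t\in T\setminus H$.

Write $T=\langle k\rangle\times H$. By Lemma~\ref{lm:tits}, $V\simeq V(A,a)$, where $A$ is graded by $\langle k\rangle$ with three-dimensional components. In $A_\sep$ we have $\veps_j^2=\veps_j+2$, so the elements $\frac13(1+\veps_j)$ are idempotents of rank one with sum $1$. They span $(A_e)_\sep$ and are permuted transitively by the Galois group. Hence $A_e$ is a field, and $A\simeq(\MM,\sigma,b)$ by Lemma~\ref{lm:cyclic}. Conversely, for such an algebra $A$, the space $V_e=\MM^0$ has no idempotent, since $\MM$ has no nontrivial one.

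\medskip
Together with Theorem~\ref{th:lift}, this proves our main result. To state it, we choose once and for all a basis $(k,h)$ or $(k_1,k_2,h)$ in each elementary abelian subgroup $T\subset G$ of order $9$ or $27$ that contains $h$.

\begin{theorem}\label{th:main}
Let $\FF$ be any field of characteristic not $2$ or $3$, let $G$ be an abelian group, and let $h\in G$ have order $3$. Every Lie algebra of type $D_4$ over $\FF$ with a Type~III $G$-grading and distinguished subgroup $\langle h\rangle$ is isomorphic, as a graded algebra, to one of the following, with $a\in\FF^\times$:
\begin{enumerate}
\item $\cL(\cC,a)$, where $\cC$ is a $G$-graded Cayley algebra with $\cC_h=0$;
\item $\cL(A,a)$, where $A$ is a trivially graded central simple algebra of degree $3$;
\item $\cL((\MM,\sigma,b),a)$, where $|T|=9$, $\MM$ is a cyclic cubic field extension of $\FF$ with Galois group $\langle\sigma\rangle$, and $b\in\FF^\times$;
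\item $\cL((b,c)_\zeta,a)$, where $|T|=27$, $b,c\in\FF^\times$, and $\zeta\in\FF$ is a primitive cube root of unity.
\end{enumerate}
Algebras in different items are not isomorphic. Two algebras in the same item are isomorphic if and only if $a/a'$ is a cube and, respectively:
\begin{enumerate}
\item $\cC\simeq\cC'$ as graded algebras, or else $\cC\simeq\cC(\gamma)$ and $\cC'\simeq\cC(\gamma h^{\pm1})$ for a triple $\gamma$ with no entry in $\langle h\rangle$;
\item $A\simeq A'$;
\item $T=T'$, $(\MM,\sigma)\simeq(\MM',\sigma')$, and $b/b'\in N_{\MM/\FF}(\MM^\times)$;
\item $T=T'$, $\zeta=\zeta'$, and $b/b'$ and $c/c'$ are cubes.\qed
\end{enumerate}
\end{theorem}

The graded Cayley algebras in item (1) are listed in Subsection~\ref{ss:cayley}. Over a real closed field, items (3) and (4) are empty and item (2) has a single member, so we recover \cite[Theorem 28]{EK18}.

\subsection{Fine gradings}

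In the next statement, $h$ generates the last factor $\ZZ_3$, and $\langle a\rangle$ is the subgroup of $\FF^\times/(\FF^\times)^3$ generated by $a$.

\begin{theorem}\label{th:fine}
The fine Type~III gradings on Lie algebras of type $D_4$ over $\FF$ are, up to equivalence, the following. Each is listed with its universal group and a complete invariant for equivalence.
\begin{enumerate}
\item[(i)] $\ZZ^2\times\ZZ_3$: the algebras $\cL(\cC_s,a)$, with the Cartan grading on $\cC_s$. The invariant is $\langle a\rangle$.
\item[(ii)] $\ZZ_2^3\times\ZZ_3$: the algebras $\cL(\cC,a)$, where the support of $\cC$ is $\ZZ_2^3$. The invariant consists of $\langle a\rangle$ and the subgroup of $\FF^\times/(\FF^\times)^2$ formed by the norms of the nonzero homogeneous elements of $\cC$. Every subgroup of order at most $8$ occurs.
\item[(iii)] $\ZZ_3^3$, only if $\omega\in\FF$: the algebras $\cL((b,c)_\omega,a)$. The invariant is $(b,c,a)$, taken modulo cubes and up to the substitutions
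\[
(b,c,a)\mapsto(b^pc^qa^i,\,b^rc^sa^j,\,a^{ps-qr}),\qquad ps-qr\not\equiv0\pmod 3.
\]
\item[(iv)] $\ZZ_3^2$, only if $\omega\notin\FF$: the algebras $\cL((\MM,\sigma,b),a)$, with one $\sigma$ fixed for each cyclic cubic field $\MM$. The invariant consists of $\MM$ and the pair
\[
(a,b)\in\FF^\times/(\FF^\times)^3\times\FF^\times/N_{\MM/\FF}(\MM^\times),
\]
up to the substitutions $(a,b)\mapsto(a,a^jb)^{\pm1}$.
\end{enumerate}
\end{theorem}

\begin{proof}
We first show that every Type~III grading is induced by a group homomorphism from one in (i)--(iv), allowing for the moment either choice of $\sigma$. For Cayley gradings this follows from Subsection~\ref{ss:cayley}. In item (2) of Theorem~\ref{th:main}, if $A$ is split then $\operatorname{diag}(2,-1,-1)$ is an idempotent in $V_e$, so we have a Cayley grading. If $A$ is a division algebra, it is cyclic by Wedderburn's theorem, and the grading is induced from item (3). If $\omega\in\FF$, then $\MM$ is generated by a cube root, and item (3) is induced from item (4). There we may take $\zeta=\omega$, after interchanging $x$ and $y$ if necessary.

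In (i)--(iv) the support generates the group. So if one of these gradings is induced from another, the homomorphism is surjective. Since (iii) and (iv) do not occur over the same field, it is then bijective unless it goes from (i) to (iii) or (iv). The latter is impossible, because $V_e$ contains an idempotent in (i), and this persists under coarsening. A diagonalizable subgroupscheme that contains one of Type~III is again of Type~III. Hence all the listed gradings are fine, with the stated universal groups.

It remains to find how the invariants of Theorem~\ref{th:main} change under the automorphisms of the group that preserve $H$. Inverting $h$ inverts $a$ modulo cubes. In (i) there is nothing more to check. In (ii), two homomorphisms $\ZZ_2^3\to\FF^\times/(\FF^\times)^2$ differ by an automorphism of $\ZZ_2^3$ if and only if they have the same image, and the doubling process realizes every homomorphism.

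In (iii) and (iv), the changes of basis are generated by the following three kinds.

\emph{Changing the basis of $K$.} In (iii), a matrix of determinant $d$ acts linearly on $(b,c)$ and replaces $\zeta$ by $\zeta^d$. In (iv), inverting $k$ replaces $(\sigma,b)$ by $(\sigma^{-1},b^{-1})$.

\emph{Inverting $h$.} We replace $\xi$ by $\xi^2$. By \eqref{eq:tits}, $\beta(x,y\xi^2)=-(y\cdot x)\xi^2$, so \eqref{eq:recover} now yields $A^{\mathrm{op}}$. This inverts $a$, and $\zeta$ or $\sigma$, and leaves $b$ and $c$ unchanged.

\emph{Multiplying the first basis element by $h$.} Let $x$ be the generator of $A$ of that degree, so that $x=z$ in (iv). Let $y$ be the other generator in (iii), or any element of $\MM^0$ in (iv). The new algebra has generator $x'=x\xi$, with cube $N_V(x\xi)=aN_V(x)=ab$. By \eqref{eq:tits} and \eqref{eq:recover}, its product $\circ$ satisfies
\[
x'\circ y=-(xy+yx)\xi,\qquad y\circ x'=(xy)\xi.
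\]
In (iii), this gives $x'\circ y=\zeta\,y\circ x'$. In (iv), it gives $x'\circ y=\sigma^2(y)z\xi=\sigma(y)\circ x'$. So the only effect is to replace $b$ by $ab$.

Thus $\zeta$ or $\sigma$ is raised to the determinant of the change of basis. The changes of determinant $1$ give exactly the stated substitutions.
\end{proof}

\begin{remark}
Let $\FF$ be finite, with $q$ elements. If $q\equiv1\pmod3$, the split algebra has five fine Type~III gradings up to equivalence, and the algebra of type ${}^3D_4$ has four. If $q\equiv2\pmod3$, only the algebra of type ${}^2D_4$ has any, and it has four, one of them as in (iv). A grading as in (iv) stops being fine once $\omega$ is adjoined.
\end{remark}

\section{Lie algebras of type $D_4$ admitting Type III gradings}\label{s:Lie}

In this section, isomorphisms are not required to preserve gradings. Put $\LL_a=\FF[X]/(X^3-a)$. We will use the following known facts.
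\begin{enumerate}
\item[(J1)] $\cL(V)\simeq\cL(V')$ if and only if $V$ and $V'$ are similar \cite[(44.16), (45.13)]{KMRT}. In that case $J(V)$ and $J(V')$ are isotopic, since their norms \eqref{eq:J} are similar.
\item[(J2)] $J(V)$ is reduced, that is, not a division algebra, if and only if $V$ is similar to some $\TC(\overline\cC,\LL)$ \cite[\S38.A]{KMRT}. Then $\cC$ is the coordinate algebra of $J(V)$, which is an isotopy invariant.
\item[(J3)] $J(A,a)$ is split if $a\in\Nrd(A^\times)$, and is a division algebra otherwise \cite[\S39]{KMRT}. Isotopic first Tits constructions are isomorphic \cite{PR}.
\item[(J4)] Any two isomorphic cubic \'etale subalgebras of an Albert algebra are mapped onto one another by an element of the structure group \cite[Theorem~B]{GP}.
\end{enumerate}

The next result tells which of the gradings in Theorem~\ref{th:main} live on the same Lie algebra.

\begin{proposition}\label{pr:underlying}
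\null\quad
\begin{enumerate}
\item $\cL(\cC,a)\simeq\cL(\cC',a')$ if and only if $\LL_a\simeq\LL_{a'}$ and $\cC\simeq\cC'$.
\item If $a\in\Nrd(A^\times)$, then $\cL(A,a)\simeq\cL(\cC_s,a)$.
\item If $a\notin\Nrd(A^\times)$, then $\cL(A,a)$ is not isomorphic to any $\cL(\cC,a')$. It is isomorphic to $\cL(A',a')$ if and only if $\LL_a\simeq\LL_{a'}$ and $J(A,a)\simeq J(A',a')$.
\end{enumerate}
\end{proposition}

\begin{proof}
Everything follows from (J1)--(J3), except for the sufficiency in (3). For that, note that $\cL(V)$ is the Lie algebra of the pointwise stabilizer of $\LL$ in the structure group of $J(V)$, and apply (J4).
\end{proof}

For example, over $\mathbb Q$ the quasi-split algebra $\cL(\cC_s,1)$ has infinitely many inequivalent fine gradings by $\ZZ_3^2$, at least one for each cyclic cubic field.

\begin{theorem}\label{th:exist}
A Lie algebra of type $D_4$ admits a Type~III grading if and only if it is isomorphic to $\cL(V)$, where $V$ is a twisted composition over some $\LL_a$ and $J(V)$ is either reduced or a first Tits construction.
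\end{theorem}

\begin{proof}
The condition is necessary by Theorem~\ref{th:main}. If $J(V)$ is reduced, it is sufficient by (J1) and (J2). So assume that $J(V)$ is a first Tits construction and a division algebra. Then $\LL=\LL_a$ is a field. We will obtain $V$ by twisting a graded composition with a cocycle that commutes with the grading.

The algebra $J(V)\otimes\LL$ has zero divisors, so it is split by (J3). By (J2) over $\LL$, the form $Q$ is similar to $\langle1\rangle\perp\langle-3\rangle n^0$, where $n^0$ is the norm on $\cC_s^0\otimes\LL$. So $Q$ has Witt index at least $3$. Choose $0\ne v\in V$ with $Q(v)=0$. Then $b=N_V(v)$ is nonzero, as it is the norm of $v$ in $J(V)$.

Let $V_0=V(M_3(\FF),a)$, with its Type~III grading by $\ZZ_3$. Its quadratic form also has Witt index at least $3$. Let $v_0\in M_3(\FF)^0$ have characteristic polynomial $X^3-b$. Then $v_0$ has degree $e$, $Q(v_0)=0$ and $N_{V_0}(v_0)=b$.

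We compare $(V,v)$ and $(V_0,v_0)$ over $\Fs$, where we may rescale so that $b=1$. Put $v'=v*v$. From \eqref{eq:flex} and its linearization, $v*v'=v'*v=0$ and $v'*v'=v$. Hence $\veps=v+v'$ is an idempotent and $v*\veps=\veps*v$. Identify $(V_\sep,\veps)$ with $(\cC_\sep\otimes\LL,1)$. By \eqref{eq:star}, the last equality forces $v\in\cC_\sep$. There $v$ has norm $0$ and trace $1$, so it is a primitive idempotent of the Cayley algebra. Such idempotents form one orbit under $\Aut(\cC_\sep)$, with stabilizer $\mathbf{SL}(U)$. The same applies to $v_0$.

It follows that the group $\mathbf S$ of $\LL$-linear automorphisms of $(V_0,v_0)$ is a form of $\mathbf{SL}_3$, and that $(V,v)$ is the twist of $(V_0,v_0)$ by a class $\delta\in\Hc^1(\FF,\mathbf S)$. Write $\mathbf S=\mathbf{SU}(B,\iota)$, where $B$ is an algebra of degree $3$ with unitary involution $\iota$, and put $\mathbf U=\mathbf U(B,\iota)$.

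The group $\mathbf S_\LL$ acts on the six-dimensional $\LL$-space $\{v_0,\beta(v_0)\}^\perp$, which becomes the hyperbolic space $U\oplus U'$ over $\Fs$. So this is a hermitian space of rank $3$ over a quadratic \'etale $\LL$-algebra, whose unitary group is $\mathbf U_\LL$. Its twist by $\delta$ is the hermitian space $\{v,\beta(v)\}^\perp$, which has the same determinant. Both spaces are isotropic, by the bound on the Witt indices. An isotropic hermitian space of rank $3$ is determined by its determinant, so $\delta$ becomes trivial in $\Hc^1(\LL,\mathbf U)$.

By the theorem of Bayer-Fluckiger and Lenstra \cite{BL}, restriction to an extension of odd degree is injective on $\Hc^1(\FF,\mathbf U)$. So $\delta$ is trivial in $\Hc^1(\FF,\mathbf U)$, and hence comes from an $\FF$-point of the torus $\mathbf U/\mathbf S$. The center of $\mathbf U$ maps onto this torus by cubing, so the point has a central preimage over $\Fs$. Therefore $\delta$ is represented by a cocycle with values in the center of $\mathbf S$.

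The group scheme $\bmu_3$ that defines the grading on $V_0$ fixes $v_0$, so it normalizes $\mathbf S$. It acts trivially on the center of $\mathbf S$, whose automorphism group has order $2$. The cocycle thus preserves the grading, and $V$ inherits a Type~III grading.
\end{proof}

\begin{remark}
An Albert algebra is reduced if and only if its invariant $g_3$ vanishes, and it is a first Tits construction if and only if its invariant $f_3$ vanishes \cite[\S40]{KMRT}. So the condition on $J(V)$ in Theorem~\ref{th:exist} says that $f_3=0$ or $g_3=0$. For $\omega\in\FF$, the necessity of this condition for an outer automorphism of order $3$ was observed in \cite[\S2]{KT}. In that case $\LL$ is cyclic, and the sufficiency is close to results of Petersson and Racine \cite{PR} and to the analysis of isotropic twisted compositions in \cite[Chapter~4]{SV}.
\end{remark}

\begin{thebibliography}{KMRT98}

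\bibitem[All92]{All} B.~N.~Allison, \emph{Lie algebras of type $D_4$ over number fields}, Pacific J. Math. \textbf{156} (1992), 209--250.

\bibitem[BKR18]{BKR} Y.~Bahturin, M.~Kochetov and A.~Rodrigo-Escudero, \emph{Gradings on classical central simple real Lie algebras}, J. Algebra \textbf{506} (2018), 1--42.

\bibitem[BL90]{BL} E.~Bayer-Fluckiger and H.~W.~Lenstra, Jr., \emph{Forms in odd degree extensions and self-dual normal bases}, Amer. J. Math. \textbf{112} (1990), 359--373.

\bibitem[CKT12]{CKT} V.~Chernousov, M.-A.~Knus and J.-P.~Tignol, \emph{Conjugacy classes of trialitarian automorphisms and symmetric compositions}, J. Ramanujan Math. Soc. \textbf{27} (2012); arXiv:1106.5115.

\bibitem[Eld09]{E09} A.~Elduque, \emph{Gradings on symmetric composition algebras}, J. Algebra \textbf{322} (2009), 3542--3579.

\bibitem[EK13]{EKmon} A.~Elduque and M.~Kochetov, \emph{Gradings on simple Lie algebras}, Mathematical Surveys and Monographs 189, Amer. Math. Soc., 2013.

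\bibitem[EK15]{EK15} A.~Elduque and M.~Kochetov, \emph{Gradings on the Lie algebra $D_4$ revisited}, J. Algebra \textbf{441} (2015), 441--474.

\bibitem[EK18]{EK18} A.~Elduque and M.~Kochetov, \emph{Gradings on the simple real Lie algebras of types $G_2$ and $D_4$}, J. Algebra \textbf{512} (2018), 382--426. Numbering as in arXiv:1803.10949.

\bibitem[EKR22]{EKR} A.~Elduque, M.~Kochetov and A.~Rodrigo-Escudero, \emph{Gradings on associative algebras with involution and real forms of classical simple Lie algebras}, J. Algebra \textbf{590} (2022), 61--138.

\bibitem[Gar98]{Gar} R.~S.~Garibaldi, \emph{Isotropic trialitarian algebraic groups}, J. Algebra \textbf{210} (1998), 385--418.

\bibitem[GP16]{GP} S.~Garibaldi and H.~P.~Petersson, \emph{Outer automorphisms of algebraic groups and a Skolem--Noether theorem for Albert algebras}, Doc. Math. \textbf{21} (2016), 917--954.

\bibitem[KMRT98]{KMRT} M.-A.~Knus, A.~Merkurjev, M.~Rost and J.-P.~Tignol, \emph{The book of involutions}, Colloquium Publications 44, Amer. Math. Soc., 1998.

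\bibitem[KT15]{KT} M.-A.~Knus and J.-P.~Tignol, \emph{Triality and algebraic groups of type ${}^3D_4$}, Doc. Math., Extra Volume Merkurjev (2015); arXiv:1409.1718.

\bibitem[PR84]{PR} H.~P.~Petersson and M.~L.~Racine, \emph{Springer forms and the first Tits construction of exceptional Jordan division algebras}, Manuscripta Math. \textbf{45} (1984), 249--272.

\bibitem[SV00]{SV} T.~A.~Springer and F.~D.~Veldkamp, \emph{Octonions, Jordan algebras and exceptional groups}, Springer, 2000.

\end{thebibliography}

\end{document}
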